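\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\def\cal{\mathcal}

\begin{document}

\title[Transmission eigenvalues for degenerate contrasts]{Weyl asymptotics for the transmission eigenvalues when the contrast vanishes to arbitrary order on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We study the isotropic interior transmission problem when the difference of the refraction indices has a fixed sign near the boundary and vanishes on it to variable or infinite order. We prove that the transmission eigenvalues are discrete and obey the Weyl law. This holds in every dimension for smooth contrasts with no zero of infinite order, and in dimensions two and three for a large class of arbitrarily flat contrasts. For contrasts of size $\exp(-{\rm dist}^{-a})$ it holds if $a(d-4)<4$, and this condition is sharp. We also show that flat contrasts may have no eigenvalue-free sector, and that a sign condition alone does not imply discreteness.
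\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset{\bf R}^d$, $d\ge 2$, be a bounded open set with boundary $\Gamma$, and let the refraction indices $n_1,n_2\in L^\infty(\Omega)$ be real and bounded below by a positive constant. Consider the interior transmission problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{l}
\left(\Delta+\lambda^2 n_1(x)\right)u_1=0\quad\mbox{in}\quad\Omega,\\
\left(\Delta+\lambda^2 n_2(x)\right)u_2=0\quad\mbox{in}\quad\Omega,\\
u_1-u_2\in H_0^2(\Omega).
\end{array}
\right.
\end{equation}
The function $m=n_1-n_2$ is called the contrast. When it vanishes on $\Gamma$, the natural norm for the solutions is that of $L^2(\Omega;|m|dx)$, which is the norm arising in the factorization of the far-field operator (see \cite{kn:CKP}, \cite{kn:KG}). Denote by ${\cal V}_j(\lambda)$ the space of those solutions in $L^2_{loc}(\Omega)$ of the $j$-th equation which are limits, in this norm, of solutions belonging to $L^2(\Omega)$. We call $\lambda\neq 0$, $-\pi/2<\arg\lambda\le\pi/2$, a transmission eigenvalue if (\ref{eq:1.1}) has a non-trivial solution in ${\cal V}_1(\lambda)\times{\cal V}_2(\lambda)$. This includes every $\lambda$ for which there is a non-trivial solution in $L^2(\Omega)\times L^2(\Omega)$, and it gives nothing else if $|m|$ is bounded below near $\Gamma$.

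Let $N(r)$ be the number of transmission eigenvalues with $|\lambda|\le r$, counted with their algebraic multiplicities (see Section 3), and let $N_\theta(r)$ be the number of those which also satisfy $|\arg\lambda|\ge\theta$. We will say that {\it the Weyl law holds} if $N(r)$ is finite for all $r$ and, as $r\to\infty$,
\begin{equation}\label{eq:1.2}
N(r)=\frac{v_d\,r^d}{(2\pi)^d}\int_\Omega\left(n_1^{d/2}+n_2^{d/2}\right)dx+o(r^d),
\end{equation}
\begin{equation}\label{eq:1.3}
N_\theta(r)=o(r^d)\quad\mbox{for every }\theta>0.
\end{equation}
Here $v_d$ is the volume of the unit ball.

If $m\neq 0$ on $\Gamma$ and the data are sufficiently regular, the Weyl law has been proved in \cite{kn:R}, \cite{kn:PV}, \cite{kn:FN}, and for smooth data the eigenvalues lie in a strip \cite{kn:V1}. We refer to \cite{kn:CV} for a recent survey. Much less is known in the degenerate case. Discreteness has been proved in \cite{kn:Hi}, \cite{kn:SS} for contrasts comparable to a power of the distance to $\Gamma$. For smooth data such that, with some integer $j\ge 1$,
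\begin{equation}\label{eq:1.4}
\partial_\nu^km\equiv 0\quad\mbox{on }\Gamma\quad\mbox{for }0\le k\le j-1,\qquad \partial_\nu^jm\neq 0\quad\mbox{everywhere on }\Gamma,
\end{equation}
eigenvalue-free regions were obtained in \cite{kn:LV}, and then by Vodev \cite{kn:V2}, \cite{kn:V3} by means of parametrices for the Dirichlet-to-Neumann map. The regions in \cite{kn:V3} have the form $|{\rm Im}\,\lambda|\ge C({\rm Re}\,\lambda+1)^{1-k_j}$ with $k_j=2/(2j+1)$ for $j\ge 2$, and, as noted there, such regions lead to Weyl asymptotics. All these results need the order of vanishing to be finite and the same at all points of a component of $\Gamma$, and the regions shrink as $j\to\infty$. They exclude every medium which passes into its background in a $C^\infty$ way. To our knowledge, even the discreteness was not known for such media in the absence of spherical symmetry.

Our goal is to treat contrasts vanishing to variable or infinite order. Since $n_1$ and $n_2$ can be interchanged, we suppose that $m$ is positive near $\Gamma$. No sign is required in the rest of $\Omega$. The first result removes the assumption of constant order.

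\begin{Theorem}\label{t:1} Let $d\ge 2$, let $\Gamma$ be $C^\infty$ smooth and let $n_1,n_2\in C^\infty(\overline\Omega)$. Suppose that $m>0$ in $\Omega\setminus K_0$ for some compact set $K_0\subset\Omega$, and that $m$ does not vanish to infinite order at any point of $\Gamma$. Then the Weyl law holds.
\end{Theorem}

To deal with flat contrasts, we call a positive continuous function $\omega$ on $\Omega$ {\it admissible} if it is an infimum of powers of distances to exterior points, that is,
\begin{equation}\label{eq:1.5}
\omega(x)=\inf_{i}c_i|x-a_i|^{2\tau_i},\qquad c_i>0,\quad \tau_i\ge 0,\quad a_i\notin\overline\Omega,
\end{equation}
for some family of triples $(c_i,\tau_i,a_i)$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and ``near $\Gamma$'' will mean ``in $\Omega$, outside a compact subset''.

\begin{Theorem}\label{t:2} Let $d=2$ or $3$, let $\Omega$ be any bounded open set and let $n_1,n_2\in L^\infty(\Omega)$. Suppose that $m\asymp\omega$ near $\Gamma$ for some admissible $\omega$. Then the Weyl law holds.
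\end{Theorem}

The function ${\rm dist}(x,\Gamma)$ is admissible whenever $\Omega$ is the interior of its closure. So is $\min\{\rho,\delta\}$, if $\rho$ is a $C^2$ defining function of $\Omega$ (that is, $\rho>0$ in $\Omega$, and $\rho=0$, $\nabla\rho\neq0$ on $\Gamma$) and $\delta>0$ is small. Indeed, for $\rho(x)<\delta$ the function
$$y\mapsto\rho(x)+\nabla\rho(x)\cdot(y-x)+\frac{|\nabla\rho(x)|^2}{4\rho(x)}|y-x|^2$$
majorizes $\rho$, and it is a multiple of $|y-a|^2$ with $a\notin\overline\Omega$. Moreover, if $\omega$ is admissible and $\log\mu(e^t)$ is concave and non-decreasing in $t$, then $\mu(\omega)$ is admissible, because $\mu$ is an infimum of powers. Thus Theorem \ref{t:2} applies to contrasts comparable to $\exp(-1/\rho)$, to $\exp(-\exp(1/\rho))$, and so on. The rate of vanishing can be as fast as one wishes, and no regularity of the coefficients is needed.

In high dimensions a new phenomenon appears. Given $a>0$, set
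$$\kappa=\frac{4(a+1)(d-1)}{3a+4},$$
and observe that $\kappa<d$ if and only if $a(d-4)<4$.

\begin{Theorem}\label{t:3} Let $d\ge 2$, let $\Omega$ have a $C^\infty$ defining function $\rho$ and let $n_1,n_2\in L^\infty(\Omega)$. Suppose that $m\asymp\exp(-\rho^{-a})$ near $\Gamma$. If $a(d-4)<4$, the Weyl law holds. If $a(d-4)\ge 4$, the transmission eigenvalues are still discrete and $N(r)={\cal O}(r^\kappa)$.
\end{Theorem}

Both the threshold and the exponent are optimal, even for radial media of class $C^\infty({\bf R}^d)$.

\begin{Theorem}\label{t:4} Let $d\ge 2$ and $a>0$. Let $\Omega$ be the unit ball, $n_2=1$, and let $m$ be a smooth positive radial function in $\Omega$ such that
$$m=\exp(-s^{-a})\left(2+\cos s^{-a/2}\right)\quad\mbox{for}\quad s=1-|x|\le 1/2.$$
Then every open sector in ${\rm Re}\,\lambda>0$ contains infinitely many transmission eigenvalues, and there are $\theta,c>0$ such that $N_\theta(r)\ge cr^\kappa$ for large $r$.
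\end{Theorem}

Hence (\ref{eq:1.3}) fails for this medium if $a(d-4)\ge 4$, and so does (\ref{eq:1.2}) if $a(d-4)>4$. In dimensions two and three the Weyl law holds for it although there is no eigenvalue-free sector. In particular, Theorem \ref{t:2} cannot be obtained from eigenvalue-free regions as in \cite{kn:PV}. Finally, the hypothesis of Theorem \ref{t:2} cannot be reduced to a sign condition.

\begin{Theorem}\label{t:5} Let $d=2$ or $3$. There is $m\in C_0^\infty({\bf R}^d)$, $m\ge 0$, such that for $\Omega=\{m>0\}$, $n_1=1+m$, $n_2=1$ the transmission eigenvalues have a finite non-zero accumulation point.
\end{Theorem}

In this example $\Omega$ has infinitely many components and the eigenvalues we construct are non-real. We do not decide whether real eigenvalues can accumulate for a contrast of one sign. Nor do we estimate the remainder in (\ref{eq:1.2}).

The proofs use no parametrix and no resolvent bound at high frequency. In Section 2 we show that an upper bound for a determinant already determines the distribution of its zeros. In Section 3 we use this to reduce the Weyl law to weighted estimates for the Laplacian at frequency zero. These estimates are proved in Section 4, and Theorems \ref{t:4} and \ref{t:5} in Section 5. The triangular formulation of (\ref{eq:1.1}) used in Section 3 is due to Sylvester \cite{kn:S}, and weighted Hardy inequalities were applied to degenerate contrasts in \cite{kn:Hi}, \cite{kn:SS}.

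\section{Eigenvalue asymptotics for an abstract model}

Fix $p\ge 1$. Given a compact operator $B$ between Hilbert spaces, let $\nu(t,B)$ be the number of its singular values $s_j(B)$ exceeding $t$, and set
$${\rm D}(B)=\limsup_{t\to 0}t^p\nu(t,B).$$
We will use the following standard facts (see \cite{kn:BS}, \cite{kn:GK}). One has ${\rm D}(B_1+B_2)\le 2^p({\rm D}(B_1)+{\rm D}(B_2))$. If $C$ is bounded, then ${\rm D}(CB)$ and ${\rm D}(BC)$ do not exceed $\|C\|^p{\rm D}(B)$, and they vanish if $C$ is compact and ${\rm D}(B)<\infty$. If $B$ acts in one space and ${\rm D}(B)<\infty$, then by Weyl's inequalities it has at most $Ct^{-p}$ eigenvalues of modulus $\ge t$.

The next proposition is in the spirit of the classical theorems of Keldysh and Matsaev on weak perturbations (see \cite{kn:GK}). We give a proof of the form we need.

\begin{prop}\label{p:2.1} Let $A\ge 0$ be a compact self-adjoint operator such that $t^p\nu(t,A)\to c$ as $t\to 0$. Suppose that for every $\varepsilon>0$ the operator $T$ is similar to an operator $A+E$ with ${\rm D}(E)<\varepsilon$. Let $z_j$ be the reciprocals of the non-zero eigenvalues of $T$, repeated according to multiplicity. Then, as $r\to\infty$, the measures $r^{-p}\sum_j\delta_{z_j/r}$ converge vaguely on ${\bf C}$ to the measure $d(ct^p)$ on $[0,\infty)$.
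\end{prop}

{\it Proof.} Let $q$ be the integer with $p<q\le p+1$. Denote by $F_B(z)=\det_q(I-zB)$ the regularized determinant and by $\|\cdot\|_q$ the Schatten norm. Let ${\cal P}$ be the space of polynomials of degree less than $q$ which vanish at $0$. Fix $M,\theta>0$ and let $Z=\{0<|z|\le M,\ \theta\le|\arg z|\le\pi\}$. We will first show that for every $0<\varepsilon<1$ and all large $r$ there is $Q_r\in{\cal P}$ such that
\begin{equation}\label{eq:2.1}
\log|F_T(rz)|\le\log|F_A(rz)|+{\rm Re}\,Q_r(z)+C\varepsilon^{1/q}r^p,\quad z\in Z,
\end{equation}
with $C$ independent of $\varepsilon$ and $r$.

We may suppose that $T=A+E$, ${\rm D}(E)<\varepsilon$. On $Z$ we have $\|(I-rzA)^{-1}\|\le C_Z$. Split the singular value expansion of $E$ as $E=E_1+E_2$, where $E_1$ contains the singular values exceeding $(2MC_Zr)^{-1}$. Put $B=A+E_2$. Then $\|(I-rzB)^{-1}\|\le 2C_Z$ on $Z$, and for large $r$
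$$\sum_j\log\left(1+2MC_Zrs_j(E_1)\right)\le C\varepsilon r^p,\qquad\|rE_2\|_q^q\le C\varepsilon r^p.$$
Since $E_1$ has finite rank,
$$F_T(rz)=F_B(rz)\det\left(I-rz(I-rzB)^{-1}E_1\right)e^{Q_r(z)},\quad Q_r(z)=\sum_{k=1}^{q-1}\frac{(rz)^k}{k}{\rm tr}(T^k-B^k),$$
and the modulus of the middle factor is at most $\exp(C\varepsilon r^p)$.

It remains to compare $F_B$ with $F_A$. Set $G_B=rB(I-rzB)^{-1}$ and define $G_A$ similarly. The spectral theorem gives $\|G_A\|_q^q\le Cr^p|z|^{p-q}\le Cr^p|z|^{-1}$ on $Z$, while
$$G_B-G_A=(I-rzB)^{-1}rE_2(I-rzA)^{-1}.$$
By H\"older's inequality,
$$\left|{\rm tr}(G_B^q-G_A^q)\right|\le C\varepsilon^{1/q}r^p|z|^{-1+1/q}.$$
On each ray in $Z$ the function $\log(F_B(rz)/F_A(rz))$ vanishes to order $q$ at $0$, and its $q$-th derivative is $-(q-1)!\,{\rm tr}(G_B^q-G_A^q)$. Hence it is ${\cal O}(\varepsilon^{1/q}r^p)$, which proves (\ref{eq:2.1}).

Now let $W(w)=(1-w)\exp(w+\dots+w^{q-1}/(q-1))$ and define
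$$U_r(z)=r^{-p}\sum_{|z_j|\le r}\log|1-rz/z_j|+r^{-p}\sum_{|z_j|>r}\log|W(rz/z_j)|.$$
Define $U_r^A$ in the same way with the eigenvalues of $A$. These functions are subharmonic, and they differ from $r^{-p}\log|F_T(rz)|$ and $r^{-p}\log|F_A(rz)|$ by real parts of elements of ${\cal P}$. Since $\#\{|z_j|\le R\}\le CR^p$ for all $R>0$, the inequalities $\log|1-w|\le C|w|^{3/4}$ and $\log|W(w)|\le C|w|^q$ give $U_r(z)\le C(|z|^{3/4}+|z|^q)$. As $U_r(0)=0$, the sub-mean value property shows that $U_r$ is bounded in $L^1_{loc}({\bf C})$ and that
\begin{equation}\label{eq:2.2}
\int_{|z|<\delta}|U_r|\le C\delta^{2+3/4},\quad 0<\delta<1.
\end{equation}
The same is true of $U_r^A$. By Theorem 4.1.9 of \cite{kn:H}, every sequence $r\to\infty$ has a subsequence along which $U_r\to U$ and $U_r^A\to U^A$ in $L^1_{loc}$, with $U$, $U^A$ subharmonic. Clearly $\Delta U^A=2\pi\,d(ct^p)$, and we have to show that $\Delta U=\Delta U^A$.

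By (\ref{eq:2.1}) and a diagonal argument there are $\widetilde Q_r\in{\cal P}$ such that
$$U_r\le U_r^A+{\rm Re}\,\widetilde Q_r+o(1)$$
locally uniformly in ${\bf C}\setminus[0,\infty)$. The polynomials $\widetilde Q_r$ are bounded. Otherwise, after normalizing them, we would get in the limit a non-zero element of ${\cal P}$ with non-negative real part on ${\bf C}$, which is impossible. So we may suppose that $\widetilde Q_r\to Q$. The function $V=U^A+{\rm Re}\,Q-U$ is non-negative and superharmonic in ${\bf C}\setminus[0,\infty)$, and it satisfies (\ref{eq:2.2}).

If $V\not\equiv0$, we compare it with a Green function of the right half-plane in the variable $\sqrt{-z}$ and obtain $V(z)\ge c_0\,{\rm Re}\sqrt{-z}$ for $|z|\le 1$, with $c_0>0$. Then the integral of $V$ over $|z|<\delta$ is at least a positive multiple of $\delta^{2+1/2}$, which contradicts (\ref{eq:2.2}). Thus $U=U^A+{\rm Re}\,Q$ almost everywhere.
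\eproof

\section{The transmission problem in weighted spaces}

From now on $p=d/2$. Let $\omega$ be a positive, bounded, continuous function on $\Omega$ and set
$$X=L^2(\Omega;\omega\,dx),\qquad X^*=L^2(\Omega;\omega^{-1}dx),\qquad{\cal D}=\{u\in H_0^2(\Omega):\Delta u\in X^*\}.$$
The spaces $X$ and $X^*$ are dual with respect to $\int fg\,dx$, and ${\cal D}$ is a Hilbert space with the norm $\|\Delta u\|_{X^*}$. Consider the following conditions.

\medskip
(H1) For every $\varepsilon>0$ there are a compact set $K\subset\Omega$ and functions $\omega_k\downarrow\omega$, each of them bounded between two positive constants, such that
$$\int_{\Omega\setminus K}|u|^2\omega_k^{-1}\le\varepsilon\int_\Omega|\Delta u|^2\omega_k^{-1}\quad\mbox{for all }k\mbox{ and all }u\in H_0^2(\Omega).$$

(H2) We have $|m|\le C\omega$, and there are compact sets $K_0,K_1\subset\Omega$ such that $m$ has a positive lower bound on each compact subset of $\Omega\setminus K_0$ and
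$$\|h\|_X^2\le C\int_{\Omega\setminus K_0}m|h|^2+C\int_{K_1}|h|^2\quad\mbox{for all harmonic }h\in X.$$

\medskip
Clearly, (H2) holds if $m\asymp\omega$ near $\Gamma$. Letting $k\to\infty$ in (H1) and using Rellich's theorem on $K$, we see that ${\cal D}\subset X^*$ and that the inclusion $J:{\cal D}\to X^*$ is compact. The last condition is

\medskip
(H3) ${\rm D}({\bf 1}_{\Omega\setminus K}J)\to 0$ as the compact set $K$ exhausts $\Omega$.

\begin{Theorem}\label{t:3.1} Under (H1) and (H2) the transmission eigenvalues form a discrete set and have finite multiplicities. If $\nu(t,J)={\cal O}(t^{-b/2})$ for some $b\ge d$, then $N(r)={\cal O}(r^b)$. If (H3) also holds, then the Weyl law holds.
\end{Theorem}

The conditions are not affected if $\omega$ is replaced by a comparable function, so we may suppose in the proof that $\omega\in C^\infty(\Omega)$. We let $\Delta+zn_j$ act from ${\cal D}$ to $X^*$, and by transposition from $X$ to the dual space ${\cal D}^*$. On ${\cal D}$ it is a compact perturbation of the isometry $\Delta$, so it has closed range. In particular, $\Delta:X\to{\cal D}^*$ has a bounded right inverse, $\Delta^{-1}$. Introduce the operators
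$$L(z):{\cal D}\times X\to X^*\times{\cal D}^*,\qquad L(z)(u,v)=\left(-(\Delta+zn_1)u-mv,\,-(\Delta+zn_2)v\right).$$

\begin{lemma}\label{l:3.2} Let $z=\lambda^2\neq0$. Then ${\cal V}_j(\lambda)$ is the kernel of $\Delta+zn_j:X\to{\cal D}^*$, and $\lambda$ is a transmission eigenvalue if and only if $L(z)$ is not injective.
\end{lemma}

{\it Proof.} We first show that
\begin{equation}\label{eq:3.1}
u\in H_0^2(\Omega),\quad (\Delta+zn_j)u\in X^*\quad\Longrightarrow\quad u\in{\cal D}.
\end{equation}
Insert $\Delta u=(\Delta+zn_j)u-zn_ju$ in (H1). If $\varepsilon$ is small, the term containing $zn_ju$ can be absorbed. So $\int|u|^2\omega_k^{-1}$ is bounded uniformly in $k$, whence $u\in X^*$ and $u\in{\cal D}$.

Let ${\cal K}$ be the kernel in the statement. It contains all solutions belonging to $L^2(\Omega)$. If $F\in X^*\subset L^2(\Omega)$ annihilates these solutions, then $F=(\Delta+zn_j)u$ with $u\in H_0^2(\Omega)$, because this operator has closed range on $H_0^2(\Omega)$. By (\ref{eq:3.1}), $u\in{\cal D}$, so $F$ annihilates ${\cal K}$. Hence the $L^2$ solutions are dense in ${\cal K}$.

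For $v\in{\cal K}$ the function $h=v+z\Delta^{-1}n_jv$ is harmonic, and both $h-v$ and $h|_{K_1}$ depend compactly on $v$. By (H2), $\|v\|_X^2$ is bounded by $C\int|m||v|^2$ plus a compact term. A solution which vanishes outside $K_0$ is zero by unique continuation, so the compact term can be dropped. Thus the norms of $X$ and of $L^2(\Omega;|m|dx)$ are equivalent on ${\cal K}$, and ${\cal V}_j(\lambda)={\cal K}$. Finally, by (\ref{eq:3.1}) the substitution $u=u_1-u_2$, $v=zu_2$ identifies the solutions of (\ref{eq:1.1}) in ${\cal V}_1(\lambda)\times{\cal V}_2(\lambda)$ with the kernel of $L(z)$.
\eproof

\begin{lemma}\label{l:3.3} If $r_0$ is large enough, the operator $L:=L(-r_0^2)$ is invertible.
\end{lemma}

{\it Proof.} Let ${\cal H}$ be the kernel of $\Delta:X\to{\cal D}^*$. Its annihilator is $\Delta{\cal D}$. Hence $L(0)(u,v)=(F,G)$ means that $v=h-\Delta^{-1}G$ with $h\in{\cal H}$ and that $mv+F$ annihilates ${\cal H}$, after which $u$ is uniquely determined. By (H2) the Hermitian form $\int mh\overline{h'}$ is coercive on ${\cal H}$ modulo a compact form. So $L(0)$ is Fredholm of index zero, and the same is true of its compact perturbation $L$.

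Set $P_j=-\Delta+r_0^2n_j$ and suppose that $P_1u=mv$, $P_2v=0$. The function $w=v-r_0^2u$ satisfies $P_1w=0$ in $\Omega$, and $P_2u=mw$. Testing $P_2v=0$ against $\overline u\in{\cal D}$ gives $\int mv\overline w=0$. Therefore
\begin{equation}\label{eq:3.2}
\int\left(|\nabla u|^2+r_0^2n_2|u|^2\right)=\int mw\overline u=-r_0^{-2}\int m|w|^2.
\end{equation}
Fix a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K_0$. Multiplying $P_1w=0$ by $\chi^2\overline w$ we get
$$r_0^2\int n_1\chi^2|w|^2\le\int|\nabla\chi|^2|w|^2\le C\int_{\Omega\setminus K_0}m|w|^2.$$
For large $r_0$ this implies $\int m|w|^2\ge c\int|m||w|^2$. So (\ref{eq:3.2}) gives $u=0$ and $w=0$ outside $K_0$. The last inequality then gives $w=0$, and $v=0$.
\eproof

Define the compact operator $T$ on ${\cal D}\times X$ by
$$T(f,g)=L^{-1}(n_1f,n_2g).$$
Then $L(z)=L(I-(z+r_0^2)T)$. Thus $\lambda$ is a transmission eigenvalue if and only if $(\lambda^2+r_0^2)^{-1}$ is an eigenvalue of $T$. The algebraic multiplicity of this eigenvalue is that of $\lambda^2$ for the pencil $L(z)$, and we take it as the multiplicity of $\lambda$. Since $T$ is obtained from $J$ and its transpose by composition with bounded operators, the first two assertions of Theorem \ref{t:3.1} follow.

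Suppose now that (H3) holds. By the Sobolev embedding on compact subsets, ${\rm D}(J)<\infty$. Let $R_j$ be the inverse of $P_j$ with the Dirichlet condition, defined by the quadratic form on $H_0^1(\Omega)$. We use the following result of Birman and Solomyak \cite{kn:BS}, valid in any bounded open set: if $0\le b\in L^\infty(\Omega)$, then
\begin{equation}\label{eq:3.3}
\lim_{t\to0}t^{d/2}\nu\left(t,b^{1/2}R_jb^{1/2}\right)=(2\pi)^{-d}v_d\int_\Omega b^{d/2}dx.
\end{equation}
Equip $X^*$ and $X$ with the equivalent norms of $L^2(n_1\omega^{-1}dx)$ and $L^2(n_2\omega\,dx)$. Then
$$A_1=\omega^{1/2}R_1n_1\omega^{-1/2}\quad\mbox{on }X^*,\qquad A_2=\omega^{-1/2}R_2n_2\omega^{1/2}\quad\mbox{on }X$$
are positive self-adjoint operators whose eigenvalue asymptotics are given by (\ref{eq:3.3}) with $b=n_j$. Below, $\chi\in C_0^\infty(\Omega)$ runs through cut-off functions $0\le\chi\le1$ which equal $1$ on compact sets exhausting $\Omega$. By (H3), and by (\ref{eq:3.3}) with $b=(1-\chi)^2$,
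\begin{equation}\label{eq:3.4}
{\rm D}((1-\chi)J)\to0,\qquad{\rm D}((1-\chi)A_j)\to0.
\end{equation}
We write $B\equiv B'$ if ${\rm D}(B-B')=0$.

The operator $\iota=n_1^{-1}P_1:{\cal D}\to X^*$ is injective with closed range. Let $S:X^*\to{\cal D}$ be its left inverse which vanishes on the orthogonal complement of the range. Denote by $\Pi F$ the second component of $L^{-1}(F,0)$, and by $\Lambda g$ the second component of $L^{-1}(0,n_2g)$. Note that $\Pi:X^*\to X$ is bounded and ${\rm D}(\Lambda)<\infty$.

\begin{lemma}\label{l:3.4} We have $JS\equiv A_1$, $\ \Pi n_1JS\equiv0$ and $\Lambda\equiv A_2$.
\end{lemma}

{\it Proof.} By interior elliptic regularity, $S$, $R_j$ and $A_j$ map boundedly into $H^2_{loc}(\Omega)$. So they become compact when followed by a first order differential operator with compactly supported smooth coefficients.

For $F\in X^*$ we have $\iota SF=F-F^\perp$, where $F^\perp$ is orthogonal to the range of $\iota$. This implies $P_1(F^\perp/\omega)=0$ in $\Omega$, so the map $F\mapsto\chi F^\perp$ is compact. Now
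$$P_1\left(\chi SF-\chi A_1F\right)=-\chi n_1F^\perp+[P_1,\chi]SF-[P_1,\chi\omega^{1/2}]R_1n_1\omega^{-1/2}F.$$
Hence $\chi(JS-A_1)$ is the product of $R_1$ and a compact operator, and $\chi JS\equiv\chi A_1$. The first assertion follows from (\ref{eq:3.4}).

Next, $L(\chi R_1F,0)=(\chi F+[P_1,\chi]R_1F,0)$. Therefore $\Pi\chi=-\Pi[P_1,\chi]R_1$ is compact, and $\Pi\chi n_1JS\equiv0$. Together with (\ref{eq:3.4}) this gives the second assertion.

Finally, $P_2\chi A_2=n_2(\chi+C_\chi)$ with $C_\chi$ compact on $X$, so that
$$L(0,\chi A_2g)=\left(-m\chi A_2g,\ n_2(\chi+C_\chi)g\right).$$
Applying $L^{-1}$ we get $\chi A_2=-\Pi\chi mA_2+\Lambda\chi+\Lambda C_\chi\equiv\Lambda\chi$. The operator $\Lambda(1-\chi)$ factors through the transpose of $(1-\chi)J$, so (\ref{eq:3.4}) gives the last assertion.
\eproof

The operator $\widetilde T=(\iota\oplus I)T(S\oplus I)$ on $X^*\times X$ has the same non-zero eigenvalues as $T$, with the same multiplicities. If $(u,v)=T(SF,g)$, then
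$$v=\Pi n_1SF+\Lambda g,\qquad\iota u=SF+(m/n_1)v.$$
Multiplication by $m/n_1$ is bounded from $X$ to $X^*$, so Lemma \ref{l:3.4} gives
$$\widetilde T\equiv\begin{pmatrix}A_1&(m/n_1)A_2\\0&A_2\end{pmatrix}.$$
Conjugation by ${\rm diag}(\varepsilon,1)$ multiplies the upper right entry by $\varepsilon$. Hence Proposition \ref{p:2.1} applies with $A=A_1\oplus A_2$. Since the numbers $z_j$ are the $\lambda^2+r_0^2$, we obtain (\ref{eq:1.2}) and (\ref{eq:1.3}). This proves Theorem \ref{t:3.1}.

\section{Weighted estimates near the boundary}

In this section we verify (H1)--(H3) under the hypotheses of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}. We begin with Theorem \ref{t:2}, which rests on a pointwise inequality whose constant does not depend on the exponent of the weight. The proof uses logarithmic polar coordinates, as in the Carleman estimates of \cite{kn:JK}.

\begin{lemma}\label{l:4.1} Let $d=2$ or $3$. There is a constant $C$ such that for all $\tau\ge0$, $r>0$, $x\neq0$ and $u\in C_0^\infty({\bf R}^d\setminus0)$,
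$$|x|^{-2\tau}|u(x)|^2\le Cr^{d-4}\int|y|^{-2\tau}\left(|\Delta u|^2+r^4|u|^2\right)dy.$$
\end{lemma}

{\it Proof.} By scaling we may take $|x|=1$. Write $y=e^t\vartheta$ and
$$u=e^{(\tau+2-d/2)t}\sum_{\ell,k}w_{\ell k}(t)Y_{\ell k}(\vartheta),$$
where $Y_{\ell k}$ are orthonormal spherical harmonics of degree $\ell$. Put
$$\alpha=\tau+2-d/2-\ell,\qquad\beta=\tau+d/2+\ell\ge1+\ell.$$
The integral in the lemma equals $\sum I_\ell(w_{\ell k})$, where
\begin{align*}
I_\ell(w)&=\int\left(|(\partial_t+\alpha)(\partial_t+\beta)w|^2+r^4e^{4t}|w|^2\right)dt\\
&=\int\left(|w''|^2+(\alpha^2+\beta^2)|w'|^2+(\alpha^2\beta^2+r^4e^{4t})|w|^2\right)dt.
\end{align*}
Let $c_\ell$ be the best constant in $|w(0)|^2\le c_\ell I_\ell(w)$. The Sobolev inequalities on $t\ge0$ give
\begin{equation}\label{eq:4.1}
c_\ell\le Cr^{-3},\qquad c_\ell\le C\beta^{-2}\left(|\alpha|+r^2/\beta\right)^{-1}.
\end{equation}
If $\beta\ge r$, put $t_0=\log(\beta/r)$. On $t\ge t_0$ we have $r^4e^{4t}\ge\beta^4$, so $|w(t_0)|^2\le\beta^{-3}I_\ell(w)$. Since $|w(0)-w(t_0)|^2\le t_0\|w'\|^2$, we also get
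\begin{equation}\label{eq:4.2}
c_\ell\le C\beta^{-2}\left(1+\log(\beta/r)\right).
\end{equation}
As $\sum_k|Y_{\ell k}|^2\le C\beta^{d-2}$, it suffices by the Cauchy--Schwarz inequality to prove that $\sum_\ell\beta^{d-2}c_\ell\le Cr^{d-4}$.

There are at most $r$ terms with $\beta\le r$, and each is ${\cal O}(r^{d-5})$. The terms with $\beta>r$, $|\alpha|\ge\beta/2$ are ${\cal O}(\beta^{d-5})$, so their sum is ${\cal O}(r^{d-4})$. For the remaining terms, $\alpha+\beta=2\tau+2$ shows that $\beta\asymp B:=\tau+1$, and so $B\ge cr$. We use (\ref{eq:4.2}) for the at most two of them with $|\alpha|<1$, and (\ref{eq:4.1}) for the others. Their sum is at most
$$CB^{d-4}\Big(\log(2+B/r)+\sum_{1\le j\le CB}(j+r^2/B)^{-1}\Big)\le CB^{d-4}\log(2+B/r)\le Cr^{d-4},$$
because $d<4$.
\eproof

{\it Proof of Theorem \ref{t:2}.} We may suppose that the family in (\ref{eq:1.5}) is countable. Let $\omega_k$ be the minimum of its first $k$ members. It lies between two positive constants on $\Omega$. Given $x\in\Omega$, apply Lemma \ref{l:4.1} to a member which attains this minimum at $x$. Since that member majorizes $\omega_k$ everywhere, we get for all $u\in H_0^2(\Omega)$
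\begin{equation}\label{eq:4.3}
|u(x)|^2\omega_k(x)^{-1}\le Cr^{d-4}\int_\Omega\left(|\Delta u|^2+r^4|u|^2\right)\omega_k^{-1}.
\end{equation}
Integrating over $\Omega$ with $r$ small and fixed gives $\int|u|^2\omega_k^{-1}\le C\int|\Delta u|^2\omega_k^{-1}$. Integrating over $\Omega\setminus K$ then gives (H1), with $\varepsilon=C|\Omega\setminus K|$. Condition (H2) is clear.

For $u\in{\cal D}$ the inequality (\ref{eq:4.3}) holds with $\omega$ in place of $\omega_k$. Let $\varphi_j$ be an orthonormal basis of ${\cal D}$ made of singular vectors of $J$, with singular values $s_j$. On the span of the $\varphi_j$ with $s_j\le r^{-2}$ we have $|u(x)|^2\le Cr^{d-4}\omega(x)\|u\|_{\cal D}^2$. Hence, for every measurable $E\subset\Omega$,
\begin{equation}\label{eq:4.4}
\sum_{s_j\le r^{-2}}\|{\bf 1}_E\varphi_j\|_{X^*}^2\le C|E|r^{d-4}.
\end{equation}
With $E=\Omega$ this shows that at most $Cr^d$ singular values lie in $(r^{-2}/4,r^{-2}]$. Summing over dyadic $r$ we get $\nu(r^{-2},J)\le Cr^d$. Then (\ref{eq:4.4}) yields
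$$\nu(t,{\bf 1}_EJ)\le Cr^d+Ct^{-2}|E|r^{d-4}.$$
Choosing $r=t^{-1/2}|E|^{1/4}$ we obtain ${\rm D}({\bf 1}_EJ)\le C|E|^{d/4}$, which gives (H3).
\eproof

In the rest of the section $\Gamma$ is smooth, $\rho$ is a smooth defining function and $s(x)={\rm dist}(x,\Gamma)\asymp\rho(x)$. Under the hypotheses of Theorem \ref{t:1} there is, by compactness, an integer $k_0$ such that $\sum_{|\alpha|\le k_0}|\partial^\alpha m|\ge c>0$ near $\Gamma$. In that case we take
\begin{equation}\label{eq:4.5}
\omega(x)=s(x)^{k_0}+\sum_{|\alpha|\le k_0}s(x)^{|\alpha|}|\partial^\alpha m(x)|.
\end{equation}
Put $g(x,y)=1+|x-y|/s(x)$. Taylor's formula and the inequality $s(y)\le s(x)g(x,y)$ give
\begin{equation}\label{eq:4.6}
\omega(y)\le C\omega(x)g(x,y)^{k_0},\quad x,y\in\Omega.
\end{equation}
In particular, $\omega\asymp\omega(x)$ on the ball $B(x,s(x)/2)$, uniformly in $x$.

\begin{lemma}\label{l:4.2} The weight (\ref{eq:4.5}) satisfies (H2). Moreover, for $\omega_k=\omega+1/k$ and $u\in H_0^2(\Omega)$ we have, uniformly in $k$,
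\begin{equation}\label{eq:4.7}
\int s^{-4}|u|^2\omega_k^{-1}\le C\int|\Delta u|^2\omega_k^{-1}.
\end{equation}
\end{lemma}

{\it Proof.} For (H2) we use a sampling argument of the type introduced by Luecking \cite{kn:L}. Let $s(x)<\delta$, with $\delta$ small and fixed, and let $B=B(x,s(x)/4)$. After rescaling $B$ to the unit ball, $m/\omega(x)$ becomes a polynomial of degree at most $k_0$ and of norm $\asymp1$, plus an error ${\cal O}(\delta)$. Since $m>0$ in $B$, it follows that $m\ge c\,\omega(x)$ on a ball $B'\subset B$ of radius $cs(x)$. By compactness and unique continuation, for every $\varepsilon>0$ and every harmonic $h$,
$$\int_B|h|^2\le\varepsilon\int_{2B}|h|^2+C_\varepsilon\int_{B'}|h|^2.$$
Cover $\{s<\delta\}$ by such balls, with doubles of bounded overlap. Multiply by $\omega(x)$, sum, and absorb the first term on the right. This proves (H2).

To prove (\ref{eq:4.7}) we may take $u\in C_0^\infty(\Omega)$. For each $x\in\Omega$ choose $x^*$ with $|x-x^*|\le Cs(x)$ and ${\rm dist}(x^*,\Omega)\ge cs(x)$. Let $\Phi$ be the fundamental solution of $\Delta$, and let $G(x,y)$ be the difference between $\Phi(y-x)$ and its Taylor polynomial of degree $M$ in $x$, centred at $x^*$. That polynomial is harmonic in $y\in\Omega$. Hence
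$$u(x)=\int G(x,y)\Delta u(y)dy,\qquad|G(x,y)|\le C_Ms(x)|x-y|^{1-d}g(x,y)^{-M}.$$
The weights $\omega_k$ satisfy (\ref{eq:4.6}) uniformly. Taking $M\ge2+k_0/2$, we are reduced to the $L^2$ boundedness of the kernel
$${\cal G}(x,y)=s(x)^{-1}|x-y|^{1-d}g(x,y)^{-2}.$$
We apply Schur's test with the function $s^{-1/2}$. In $\int{\cal G}(x,y)s(y)^{-1/2}dy$ the region $|x-y|<s(x)/2$ contributes ${\cal O}(s(x)^{-1/2})$, and a dyadic region $|x-y|\sim R\ge s(x)/2$ contributes ${\cal O}(s(x)R^{-3/2})$. In $\int{\cal G}(x,y)s(x)^{-1/2}dx$ the region $|x-y|<s(y)/2$ contributes ${\cal O}(s(y)^{-1/2})$. If $|x-y|\sim R\ge s(y)/2$, then $s(x)\le CR$ and the contribution is ${\cal O}(R^{-1/2})$. So the two integrals are ${\cal O}(s(x)^{-1/2})$ and ${\cal O}(s(y)^{-1/2})$, as required.
\eproof

Under the hypotheses of Theorem \ref{t:3} we take $\omega=\exp(-\rho^{-a})$, and (H2) is clear. The substitute for (\ref{eq:4.7}) is a Carleman estimate.

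\begin{lemma}\label{l:4.3} Let $\varrho=\rho+\delta$. Uniformly for small $\delta>0$ and for $u\in H_0^2(\Omega)$,
\begin{equation}\label{eq:4.8}
\int\varrho^{-3a-4}|u|^2\exp(\varrho^{-a})\le C\int|\Delta u|^2\exp(\varrho^{-a}).
\end{equation}
\end{lemma}

{\it Proof.} Since $\|u\|_{H^1}\le C\|\Delta u\|_{L^2}$, a cut-off reduces the proof to functions $u\in C_0^\infty(\Omega)$ supported in $\{\rho<\rho_0\}$, with $\rho_0$ small and fixed. Put $\phi=\varrho^{-a}/2$, $v=e^\phi u$ and $P=\Delta+|\nabla\phi|^2$. The usual integration by parts gives
$$\|e^\phi\Delta u\|^2\ge\|Pv\|^2+4\int\phi''(\nabla v,\nabla\overline v)+\int\left(4\phi''(\nabla\phi,\nabla\phi)-\Delta^2\phi\right)|v|^2.$$
We have $\phi''\ge c\varrho^{-a-2}\nabla\rho\otimes\nabla\rho-C\varrho^{-a-1}I$ and $\Delta^2\phi={\cal O}(\varrho^{-a-4})$. So for small $\rho_0$ and $\delta$ the right-hand side is at least
$$\|Pv\|^2+c\int\varrho^{-3a-4}|v|^2-C\int\varrho^{-a-1}|\nabla v|^2.$$
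Multiplying $Pv$ by $\varrho^{-a-1}\overline v$ and integrating by parts, we get for every $\varepsilon>0$
$$\int\varrho^{-a-1}|\nabla v|^2\le\varepsilon\|Pv\|^2+C_\varepsilon\int\varrho^{-3a-3}|v|^2.$$
The last term is absorbed if $\rho_0$ and $\delta$ are small.
\eproof

{\it Proof of Theorems \ref{t:1} and \ref{t:3}.} Condition (H1) follows from (\ref{eq:4.7}) and (\ref{eq:4.8}). We verify (H3) in both cases at once, putting $a=0$ in the case of Theorem \ref{t:1}. Set $\sigma=\rho^{1+a/2}$ and $\gamma=\rho^{-1-a}$, so that $\sigma^{-1}\le C\gamma$. Passing to the limit in (\ref{eq:4.7}), (\ref{eq:4.8}) we have
\begin{equation}\label{eq:4.9}
\|\gamma\sigma^{-1}u\|_{X^*}\le C\|\Delta u\|_{X^*},\quad u\in{\cal D}.
\end{equation}
Cover $\Omega$ by cubes $Q_i$, with centres $x_i$ and sides $\sigma_i\asymp\sigma(x_i)$, such that the cubes $3Q_i$ lie in $\Omega$ and have bounded overlap, and $\rho\asymp\rho(x_i)$ on $3Q_i$. Put $\gamma_i=\gamma(x_i)$. Then, uniformly in $i$,
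$$\omega(x)\asymp\omega(x_i)e^{-2\zeta_i\cdot(x-x_i)}\quad\mbox{on }3Q_i,\qquad|\zeta_i|\le C\gamma_i.$$
Indeed, for $a=0$ we can take $\zeta_i=0$, and for $a>0$ the Hessian of $\log\omega$ is ${\cal O}(\sigma^{-2})$. Let $\chi_i\in C_0^\infty(2Q_i)$ equal $1$ on $Q_i$, with $\partial^\alpha\chi_i={\cal O}(\sigma_i^{-|\alpha|})$. Caccioppoli's inequality with the weight $e^{2\zeta_i\cdot x}$ gives
$$\|{\bf 1}_{2Q_i}\nabla u\|_{X^*}\le C\gamma_i\|{\bf 1}_{3Q_i}u\|_{X^*}+C\gamma_i^{-1}\|{\bf 1}_{3Q_i}\Delta u\|_{X^*}.$$
Together with (\ref{eq:4.9}) this implies
\begin{equation}\label{eq:4.10}
\sum_i\|\Delta(\chi_iu)\|_{X^*}^2\le C\|\Delta u\|_{X^*}^2.
\end{equation}

Let $E\subset\Omega$ and $r\ge1$. By (\ref{eq:4.9}), the norm of $u$ on the union of the cubes with $\gamma_i/\sigma_i>r^2$ is at most $Cr^{-2}\|\Delta u\|_{X^*}$. For each of the other cubes meeting $E$, expand $e^{\zeta_i\cdot x}\chi_iu$ in a Fourier series on $3Q_i$. On such series $e^{\zeta_i\cdot x}\Delta e^{-\zeta_i\cdot x}$ acts as multiplication by
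$$p_i(\xi)=|\zeta_i|^2-|\xi|^2-2i\zeta_i\cdot\xi.$$
We require that the Fourier coefficients with $|p_i(\xi)|\le r^2$ vanish. By Parseval's identity and (\ref{eq:4.10}), these linear conditions imply $\|{\bf 1}_Eu\|_{X^*}\le Cr^{-2}\|\Delta u\|_{X^*}$. So $\nu(Cr^{-2},{\bf 1}_EJ)$ is at most the number of conditions.

The frequencies $\xi$ form a lattice with spacing $\asymp\sigma_i^{-1}\le C\min\{r,r^2/\gamma_i\}$. If $|\zeta_i|\le r$, the conditions involve only $|\xi|\le2r$, and there are ${\cal O}(\sigma_i^dr^d)$ of them. If $|\zeta_i|>r$, they involve only points within distance $Cr^2/|\zeta_i|$ of the sphere $\{\xi\perp\zeta_i,\ |\xi|=|\zeta_i|\}$, which has codimension two. There are then ${\cal O}(\sigma_i^dr^4|\zeta_i|^{d-4})$ of them. For $d\le4$ this is again ${\cal O}(\sigma_i^dr^d)$. For $d\ge5$ and $a>0$ the sum of these last contributions is at most
$$Cr^4\int_{\rho\ge cr^{-4/(3a+4)}}\rho^{-(a+1)(d-4)}dx\le Cr^\kappa.$$
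Let $E'$ be the union of the cubes meeting $E$. We have proved that
$$\nu(Cr^{-2},{\bf 1}_EJ)\le C|E'|r^d+Cr^\kappa,$$
where the last term is present only if $d\ge5$ and $a>0$. For $E=\Omega\setminus K$ the measure $|E'|$ tends to zero as $K$ exhausts $\Omega$. So (H3) holds if $a(d-4)<4$, and in particular if $a=0$. Otherwise we take $E=\Omega$ and get $\nu(t,J)={\cal O}(t^{-\kappa/2})$. Both theorems now follow from Theorem \ref{t:3.1}.
\eproof

\section{Eigenvalues far from the real axis}

{\it Proof of Theorem \ref{t:4}.} Write $z=\lambda^2$, $\varrho=|x|=1-s$ and $k=2\ell+d-1$. The regular solutions of the two equations in (\ref{eq:1.1}) with angular momentum $\ell$ have radial parts $\varrho^\ell y_j(\varrho)$, where
$$y_j''+k\varrho^{-1}y_j'+zn_jy_j=0,\qquad y_j(0)=1.$$
Their Wronskian at $\varrho=1$ is a multiple of $zF_\ell(z)$, where
$$F_\ell(z)=\int_0^1m\,y_1y_2\,\varrho^kd\varrho.$$
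So each zero $z\neq0$ of $F_\ell$ gives a transmission eigenvalue, with smooth eigenfunctions and with multiplicity at least $c\ell^{d-2}$.

The logarithmic derivative $p_j=y_j'/y_j$ satisfies
$$p_j(\varrho)=-\int_0^\varrho(t/\varrho)^k\left(zn_j+p_j^2\right)dt.$$
If $|z|\sup n_j\le k^2/4$, a continuity argument shows that $y_j$ does not vanish and that $|p_j|\le2|z|\sup n_j/k$. Since $n_j(1)=1$, it follows that
\begin{equation}\label{eq:5.1}
p_j(\varrho)=-\frac zk(1+o(1))\quad\mbox{as}\quad k\to\infty,\quad z/k^2\to0,\quad\varrho\to1.
\end{equation}

The function $\Psi(s)=s^{-a}-k\log(1-s)$ is convex on $(0,1)$ and attains its minimum at a point $s_k\sim(a/k)^{1/(a+1)}$. Put $\sigma_k=(a(a+1))^{-1/2}s_k^{1+a/2}$. Then $\sigma_k/s_k\to0$ and, locally uniformly in $t$,
$$\Psi(s_k+\sigma_kt)-\Psi(s_k)\to t^2/2,\qquad(s_k+\sigma_kt)^{-a/2}-\psi_k\to-\beta t,$$
where $\psi_k=s_k^{-a/2}$ and $\beta=\frac12\sqrt{a/(a+1)}$. Let $z=k\zeta/(2\sigma_k)$ with $\zeta$ in a compact set. Note that
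\begin{equation}\label{eq:5.2}
k/\sigma_k\asymp k^{(3a+4)/(2a+2)}=o(k^2).
\end{equation}
The quotient of the values of $y_1y_2$ at $s=s_k+\sigma_kt$ and at $s=s_k$ is ${\cal O}(e^{C|t|})$, and by (\ref{eq:5.1}) it tends to $e^{\zeta t}$. By convexity, given any large $t_0$, we have $\Psi(s_k+\sigma_kt)-\Psi(s_k)\ge t_0|t|/3$ for $|t|\ge t_0$ and large $k$. So dominated convergence applies. Along any sequence on which $\psi_k\to\psi$ modulo $2\pi$, the function $F_\ell$, divided by a non-vanishing holomorphic function of $\zeta$, converges locally uniformly to
$$\int_{\bf R}\left(2+\cos(\psi-\beta t)\right)e^{\zeta t-t^2/2}dt=\sqrt{2\pi}\,e^{\zeta^2/2}\left(2+e^{-\beta^2/2}\cos(\psi-\beta\zeta)\right).$$
The zeros of the limit are given by $\beta\zeta\in\psi+\pi+2\pi{\bf Z}\pm i\eta$, where $\cosh\eta=2e^{\beta^2/2}$.

Since $\psi_k\to\infty$ and $\psi_{k+2}-\psi_k\to0$, every $\psi$ occurs. By Hurwitz's theorem, every point of the two lines ${\rm Im}\,\zeta=\pm\eta/\beta$ is therefore a limit of rescaled zeros of the $F_\ell$. As $\arg z=\arg\zeta$, this proves the first assertion. By compactness, for every large $\ell$ the function $F_\ell$ has a zero with $|\zeta|\le C$ and $|{\rm Im}\,\zeta|\ge c$. By (\ref{eq:5.2}) it satisfies $|z|\le r^2$ if $\ell\le cr^{4(a+1)/(3a+4)}$. Summing the multiplicities gives $N_\theta(r)\ge cr^\kappa$ for some $\theta>0$.
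\eproof

Theorem \ref{t:5} will follow by scaling from the fact that a positive contrast in the unit ball can have arbitrarily small transmission eigenvalues. Let $\Omega$ be the unit ball, $n_2=1$, and take the admissible weight $\omega=\exp(-1/(1-|x|^2))$.

\begin{lemma}\label{l:5.1} Let $d=2$ or $3$. For every $\eta>0$ there are $0\le\mu\in C_0^\infty(\Omega)$ and $z_*$, $0<|z_*|<\eta$, such that for all small $t>0$ the contrast $t(\omega+\mu)$ has a transmission eigenvalue $\lambda_t$, and $\lambda_t^2\to z_*$ as $t\to0$.
\end{lemma}

{\it Proof.} Let $G$ be the symmetry group of an equilateral triangle if $d=2$, and of an icosahedron if $d=3$. Choose a basis $h_0=1,h_1,h_2,\dots$ of the $G$-invariant harmonic polynomials which is real, homogeneous and orthogonal on the sphere. The degrees $\ell_0\le\ell_1\le\dots$ begin with $0,3,6$ and with $0,6,10$, respectively. In both cases $\ell_2\ge\ell_1+3$. The invariant solutions of $(\Delta+z)v=0$ are spanned by
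$$e_j(x)=c_j(z)h_j(x)f_{\ell_j}(z|x|^2),\qquad f_\ell(w)=1-\frac w{4\ell+2d}+{\cal O}(w^2),$$
the remainder being uniform in $\ell$. For $z$ in a small disc about $0$ we choose $c_j(z)$ holomorphic, and real for real $z$, so that $\int\omega e_ie_j=\delta_{ij}$. The $e_j$ are then also orthogonal in $X$, with $\|e_j\|_X\asymp1$, and $|e_j(x)|\le C(2|x|)^{\ell_j}$ for $|x|\le1/4$.

Given an invariant measure $\mu\ge0$ supported in $|x|\le1/4$, consider the matrix $M_\mu(z)=\left(\int e_ie_jd\mu\right)$. It is of trace class, holomorphic in $z$, and continuous with respect to weak convergence of $\mu$. Choose $y_1,y_2$ with $|y_1|\neq|y_2|$ and $h_1(y_1)=h_1(y_2)\neq0$. Let $\mu$ be $b$ times the sum of the uniform probability measures on the orbits of $\varepsilon y_1$ and $\varepsilon y_2$. By the Cauchy--Binet formula,
$$\lim_{b\to\infty}b^{-2}\det(I+M_\mu(z))=\sum_{i<j}D_{ij}(z)^2,\qquad D_{ij}=e_i(\varepsilon y_1)e_j(\varepsilon y_2)-e_i(\varepsilon y_2)e_j(\varepsilon y_1).$$
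We have $D_{01}=\varepsilon^{\ell_1+2}\left(zg(z)+{\cal O}(\varepsilon^2)\right)$, where
$$g(z)=c_0(z)c_1(z)h_1(y_1)\left(|y_2|^2-|y_1|^2\right)\left(\frac1{2d}-\frac1{4\ell_1+2d}\right)\neq0.$$
The other terms of the sum add up to ${\cal O}(\varepsilon^{2\ell_2})={\cal O}(\varepsilon^{2\ell_1+6})$. So the sum, divided by $\varepsilon^{2\ell_1+4}$, tends to $z^2g(z)^2$. We now take $\varepsilon$ small, then $b$ large, and then mollify $\mu$ with a radial kernel. By Hurwitz's theorem we obtain an invariant function $0\le\mu\in C_0^\infty(\Omega)$ such that $\det(I+M_\mu(z))$ has a zero $z_*$ with $|z_*|<\eta$. It is non-real, since $M_\mu(z)\ge0$ for real $z$.

Put $m_0=\omega+\mu$. A null vector of $I+M_\mu(z_*)$ gives an invariant solution $0\neq v\in X$ of $(\Delta+z_*)v=0$ with $\int m_0ve_j=0$ for all $j$. Averaging over $G$ shows that $m_0v$ annihilates all solutions in $X$. Hence $m_0v=-(\Delta+z_*)u$ with $u\in{\cal D}$. In other words, $L_0(z_*)$ is not injective, where
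$$L_t(z)(u,v)=\left(-(\Delta+z+ztm_0)u-m_0v,\,-(\Delta+z)v\right).$$
The operator $L_t(0)$ does not depend on $t$. It is invertible by the first part of the proof of Lemma \ref{l:3.3}, since $m_0\asymp\omega$ in all of $\Omega$. So $L_t(z)=L_t(0)(I-zT_t)$ with $T_t$ compact and norm continuous in $t$, and the eigenvalue $1/z_*$ of $T_0$ persists for small $t$. For $t>0$, after rescaling $v$, $L_t(z)$ is the pencil of Section 3 for the contrast $tm_0$.
\eproof

{\it Proof of Theorem \ref{t:5}.} Apply Lemma \ref{l:5.1} with $\eta=4^{-j}$, $j=1,2,\dots$, and dilate the unit ball to a ball $B_j$ of radius $(1+1/j)^{-1}|z_*|^{1/2}$. This multiplies the transmission eigenvalues by the reciprocal of the radius. The radii are summable, so the balls can be placed in a bounded set with disjoint closures. Taking $t=t_j$ small enough, we get contrasts $m_j$, positive exactly in $B_j$, such that $m=\sum m_j$ converges in $C_0^\infty({\bf R}^d)$ and $m_j$ has a transmission eigenvalue $\lambda_j$ with
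$$\big||\lambda_j|-1-1/j\big|<1/(2j).$$
Extending the eigenfunctions by zero, we see that each $\lambda_j$ is a transmission eigenvalue of $m$. Since $|\lambda_j|>1$ and $|\lambda_j|\to1$, these eigenvalues accumulate at a point of the unit circle.
\eproof

\end{document}
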